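\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\def\botimes{\mathbin{\bar{\otimes}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Fullness of continuous cores of free product factors]{An elementary proof of the fullness criterion for continuous cores of type III$_1$ free product factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomatsu and Ueda proved that the continuous core of a type III$_1$ free product factor is full exactly when the $\tau$-invariant of the factor is the usual topology of the real line. We give a short proof, carried out directly on the Hilbert space of the core. It uses no ultraproduct algebra, no auxiliary discrete crossed product and no spectral gap theorem, and it treats all such free products at once.
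\end{abstract}

\maketitle

\section{Introduction}

Consider a free product $(M,\varphi)=(M_1,\varphi_1)\star(M_2,\varphi_2)$, where each $M_i\neq\C$ has separable predual, each $\varphi_i$ is a faithful normal state, and $M_1,M_2$ are not both two-dimensional. Ueda \cite[Theorem 4.1]{U11a} showed that $M=M_d\oplus M_c$, where $M_d$ is finite dimensional (possibly zero) and $M_c$ is a full factor. Write $\varphi_c$ for the restriction of $\varphi$ to $M_c$. Connes's invariant $\tau(M_c)$ \cite{C74} is the weakest topology on $\R$ for which $t\mapsto[\sigma_t^{\varphi_c}]\in\Out(M_c)$ is continuous; all automorphism groups carry the $u$-topology. The purpose of this note is to give a simple proof of the following theorem of Tomatsu and Ueda \cite[Theorem 1]{TU}.

\begin{theorem}\label{T1}
If $M_c$ is of type III$_1$, the following are equivalent.
\begin{itemize}
\item[(1)] The continuous core $\widetilde{M_c}=M_c\rtimes_{\sigma^{\varphi_c}}\R$ is a full factor.
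\item[(2)] $\tau(M_c)$ is the usual topology of $\R$.
\item[(2$'$)] The weakest topology for which $t\mapsto\sigma_t^\varphi\in\Aut(M)$ is continuous is the usual topology of $\R$.
\item[(3)] Every real sequence $t_n$ such that $\sigma_{t_n}^{\varphi_i}\to\Id$ in $\Aut(M_i)$ for both $i=1,2$ converges to $0$.
\end{itemize}
\end{theorem}

Conditions (2) and (2$'$) appear as one condition in \cite{TU}, because the two topologies coincide by \cite[Theorem 3.1]{U11b}. We list them separately since we do not use that result. The theorem includes the case of free Araki--Woods factors; see \cite[Corollary 2, Remark 9]{TU}.

\medskip
The difficult implication is (3) $\Rightarrow$ (1), and we know of three earlier proofs. The one in \cite{TU} replaces the core by a type III$_\lambda$ crossed product by $\mathbb{Z}$, using Takesaki duality and Ocneanu's $1$-cohomology vanishing theorem. It then reduces $M_1$ to two special cases and applies a result on central sequences in amalgamated free products \cite[Proposition 3.5]{U13}. Marrakchi \cite{M19} proved (1) $\Leftrightarrow$ (2) for every full type III$_1$ factor. He combined the same passage to $\mathbb{Z}$ with his spectral gap theorem for full type III factors, whose proof he later shortened in \cite{M18}. Marrakchi and Vaes \cite{MV} treated actions of locally compact groups directly, starting from the stronger spectral gap inequality of \cite{HMV}. To deduce Theorem \ref{T1} from either general result, one also needs the fullness of $M_c$ and the computation of $\tau(M_c)$.

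The proof below needs none of these tools. Condition (3) forces the modular operator $\Delta$ to have some continuous spectrum on one free component, say $M_1$, and this singles out a projection $z\in M_1$. The first letter of a central sequence $x_n$ in the core is described by a trace class operator that commutes with $\Delta$ and therefore vanishes on the continuous part (Lemma \ref{L4}). Commutation with a single element then brings $zx_n$ close to $zL(\R)$ (Lemma \ref{L5}). What remains is an estimate for convolution operators (Lemma \ref{L2}).

\medskip
Several ingredients have precedents. Sorting words by their first letter goes back to Murray and von Neumann \cite{MvN}. Weak mixing was used to exclude prescribed first letters by Houdayer and Raum \cite{HR} and by Ueda \cite[Lemma 6]{U16}, following Popa \cite{P83}. Lemma \ref{L4} is a statement of that kind, with a trace class operator in place of their almost orthogonality estimates; this is in the spirit of the arguments with states in \cite{BC,O15}. Lemma \ref{L5} plays the role of \cite[Lemma 8]{TU}, whose proof also uses one centered element of $M_2$. Lemma \ref{L2} is a continuous counterpart of the Claim in \cite[\S3]{TU}; compare \cite{J82} and Step A in \cite[\S2]{MV}. The implication (1) $\Rightarrow$ (2) is due to Shlyakhtenko \cite[Corollary 3.4]{S04}, and we include the usual argument.

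\medskip
Inner products are linear in the first variable. For sequences of vectors, $\xi_n\approx\eta_n$ means $\|\xi_n-\eta_n\|\to0$. For bounded sequences of operators, $x_n\approx y_n$ means $x_n-y_n\to0$ strongly. A bounded sequence $x_n$ in a von Neumann algebra is {\it central} if $x_na\approx ax_n$ for every $a$ in the algebra, {\it centralizing} if $\|x_n\chi-\chi x_n\|\to0$ for every normal functional $\chi$, and {\it trivial} if $x_n\approx c_n1$ for some scalars $c_n$. Besides Tomita's theorem, we use these standard facts.
\begin{itemize}
\item Centralizing sequences are central, and a factor with separable predual is full if and only if all its centralizing sequences are trivial (\cite{C74}, \cite[\S XIV.3]{T3}).
\item Automorphisms converge in the $u$-topology if and only if their canonical unitary implementations converge strongly \cite[Theorem IX.1.15]{T2}.
\item The continuous core of a type III$_1$ factor is a factor \cite[\S XII.1]{T2}.
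\item The group $\sigma^\varphi$ restricts to $\sigma^{\varphi_i}$ on $M_i$ \cite{B95,D94}.
\end{itemize}

\section{Preliminary Facts}

Let $M$ act on $H=L^2(M,\varphi)$, with cyclic vector $\Omega$, modular operator $\Delta$ and modular conjugation $J$, and put $\sigma_t=\sigma_t^\varphi$. Operators on $H$ or on $L^2(\R)$ also act on $K=H\otimes L^2(\R)=L^2(\R,H)$, by tensoring with the identity. The crossed product $N=M\rtimes_\sigma\R$ is generated on $K$ by
\[
(\pi(a)\xi)(s)=\sigma_{-s}(a)\xi(s),\qquad(\lambda_t\xi)(s)=\xi(s-t)\qquad(a\in M,\ t\in\R).
\]
Put $L(\R)=\{\lambda_t\}''$. If $a$ is fixed by $\sigma$, then $\pi(a)=a$, and this operator commutes with $L(\R)$. Checking on generators, one sees that $N$ commutes with $JMJ$ and that
\begin{equation}\label{E1}
\Delta^{it}x\Delta^{-it}=\lambda_tx\lambda_t^*\qquad(x\in N).
\end{equation}
The normal slice map $E=\varphi\botimes\Id\colon M\botimes B(L^2(\R))\to B(L^2(\R))$ sends $\pi(a)\lambda_t$ to $\varphi(a)\lambda_t$, so $E(N)\subseteq L(\R)$.

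Our first lemma does not involve freeness.

\begin{lemma}\label{L2}
Let $F\subset M$ be a finite set and $\delta>0$, and suppose that
\[
\theta(s):=\sum_{b\in F}\|\Delta^{is}b\Omega-b\Omega\|^2\geq\delta\qquad\text{whenever }|s|\geq1.
\]
Let $g_n$ be a bounded sequence in $L(\R)$ that tends weakly to $0$ and satisfies $g_n\pi(b)\approx\pi(b)g_n$ for all $b\in F$. Then for every $\varepsilon>0$ there is a unit vector $f\in L^2(\R)$ with $\limsup_n\|g_nf\|<\varepsilon$.
\end{lemma}

\begin{proof}
We may assume $\|g_n\|\leq1$. Let $f\in C_c^\infty(\R)$ be a unit vector. The Fourier transform turns $g_n$ into a bounded weak$^*$ null sequence in $L^\infty(\R)$, and $\hat f$ is integrable. By Fourier inversion, $g_nf\to0$ pointwise and boundedly, so $\int_{-1}^1|g_nf|^2\to0$.

Put $T_b=\pi(b)-b$. Since $\theta$ is even, $\sum_{b\in F}\|T_b(\Omega\otimes h)\|^2=\int\theta|h|^2$ for all $h\in L^2(\R)$. Since $g_n$ commutes with $b=b\otimes1$, we have $T_bg_n\approx g_nT_b$. Therefore
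\[
\delta\limsup_n\|g_nf\|^2\leq\limsup_n\int\theta|g_nf|^2=\limsup_n\sum_{b\in F}\|g_nT_b(\Omega\otimes f)\|^2\leq\int\theta|f|^2.
\]
As $\theta$ is continuous and $\theta(0)=0$, the last integral is as small as we wish when $f$ is supported near $0$.
\end{proof}

Next we recall the free product structure. Put $M_i^\circ=\Ker\varphi_i$, and let $H_i$ and $H_i^\circ$ be the closures of $M_i\Omega$ and $M_i^\circ\Omega$. Then
\[
H=\C\Omega\oplus\bigoplus_{l\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_l}H_{i_1}^\circ\otimes\cdots\otimes H_{i_l}^\circ,
\]
where a reduced word $a_1\cdots a_l$, $a_k\in M_{i_k}^\circ$, gives the vector $a_1\Omega\otimes\cdots\otimes a_l\Omega$. The unitaries $\Delta^{it}$ act letter by letter, and the restrictions of $\Delta$ and $J$ to $H_i$ are the modular data of $(M_i,\varphi_i)$. In particular, $\sigma_{t_n}^{\varphi_i}\to\Id$ if and only if $\Delta^{it_n}\to1$ strongly on $H_i$.

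Let $P_i$ be the projection onto the sum of the summands with $i_1=i$, and put $Q_i=1-P_i$. These projections commute with $\Delta^{it}$. On $K$, the difference $Q_1-P_2$ is the projection onto $K_0:=\Omega\otimes L^2(\R)$. We also put $K_i=H_i\otimes L^2(\R)$ for $i=1,2$, so that $\pi(M_i)K_0\subseteq K_i$.

\begin{lemma}\label{L3}
The following hold for $i=1,2$.
\begin{itemize}
\item[(a)] $Q_icQ_i=E(c)Q_i$ for every $c\in M_i\botimes B(L^2(\R))$.
\item[(b)] $P_{3-i}$ commutes with $JM_iJ$.
\item[(c)] If a bounded sequence of operators commuting with $JM_iJ$ {\rm(}resp.\ $JMJ${\rm)} tends strongly to $0$ on $K_0$, then it does so on $K_i$ {\rm(}resp.\ $K${\rm)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Elements of $M_i^\circ$ map $Q_iH$ into $P_iH$. This proves the formula for elementary tensors, and both sides are normal in $c$.

(b) Since $Jw\Omega=\Delta^{1/2}w^*\Omega$, the map $J$ reverses the index sequence of each summand. Thus $JP_{3-i}J$ projects onto the closed span of the words whose last letter is in $M_{3-i}^\circ$. This subspace is invariant under $M_i$.

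(c) The spaces $JM_iJ\Omega$ and $JMJ\Omega$ are dense in $H_i$ and $H$, respectively.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with (3) $\Rightarrow$ (1), so assume (3). The spaces $H_1$ and $H_2$ cannot both be spanned by eigenvectors of $\Delta$. Otherwise a diagonal argument would give integers $k_1<k_2<\cdots$ such that $\Delta^{ik_n}$ converges strongly on both, and $t_n=k_{n+1}-k_n$ would violate (3). By symmetry we may assume that
\[
W:=\{\zeta\in H_1\mid\zeta\text{ is orthogonal to all eigenvectors of }\Delta\text{ in }H_1\}\neq\{0\}.
\]
This space is invariant under $\Delta^{it}$ and contains no eigenvector, so it is infinite dimensional. The closed span $[M_1W]$ is invariant under both $M_1$ and $\Delta^{it}$. By Tomita's theorem it equals $JzJH_1$ for a projection $z\in M_1$ fixed by $\sigma$. We have $JzJ\Omega=z\Omega$, whence
\[
[M_1W]=[M_1z\Omega].
\]
In particular $M_1z$ is infinite dimensional, so $z\notin M_d$. We fix this $z$, together with an element $y\in M_2^\circ$ such that $\varphi(y^*y)=1$. Two lemmas locate the central sequences of $N$.

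\begin{lemma}\label{L4}
If $x_n$ is a central sequence in $N$, then $P_2zx_n\xi\to0$ for every $\xi\in K_0$.
\end{lemma}

\begin{proof}
Since $P_2\leq Q_1$, Lemma \ref{L3}(a) gives $P_2\pi(b^*a)P_2=\varphi(b^*a)P_2$ for $a,b\in M_1$. Hence $a\Omega\mapsto\pi(a)P_2$ extends to a linear isometry $\zeta\mapsto L_\zeta$ from $H_1$ into $B(K)$, and
\[
L_{\zeta'}^*L_\zeta=\langle\zeta,\zeta'\rangle P_2,\qquad L_{a\zeta}=\pi(a)L_\zeta\quad(a\in M_1),\qquad L_{\Delta^{it}\zeta}=\Delta^{it}L_\zeta\Delta^{-it}.
\]
Each $L_\zeta$ commutes with $JM_1J$, by Lemma \ref{L3}(b).

Fix $\xi\in K_0$ and a free ultrafilter $\omega$, and define a positive operator $D$ on $H_1$ by
\[
\langle D\zeta,\zeta'\rangle=\lim_{n\to\omega}\langle L_{\zeta'}^*x_n\xi,L_\zeta^*x_n\xi\rangle.
\]
Orthonormal vectors $\zeta_k$ give partial isometries $L_{\zeta_k}$ with orthogonal ranges. Thus $\sum_k\langle D\zeta_k,\zeta_k\rangle\leq\sup_n\|x_n\xi\|^2$, and $D$ is of trace class. By \eqref{E1} we have $\Delta^{it}x_n\xi=\lambda_tx_n\lambda_t^*\xi\approx x_n\xi$, so $D$ commutes with every $\Delta^{it}$. The eigenspaces of $D$ for its non-zero eigenvalues are therefore finite dimensional and $\Delta^{it}$-invariant, hence spanned by eigenvectors of $\Delta$. It follows that $D$ vanishes on $W$.

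As $\omega$ was arbitrary, $L_\zeta^*x_n\xi\to0$ for all $\zeta\in W$ and $\xi\in K_0$. By Lemma \ref{L3}(c) this remains true for $\xi\in K_1$. So for $a\in M_1$, $\zeta\in W$ and $\xi\in K_0$,
\[
L_{a\zeta}^*x_n\xi=L_\zeta^*\pi(a^*)x_n\xi\approx L_\zeta^*x_n\pi(a^*)\xi\to0.
\]
Since $z\Omega\in[M_1W]$ and $L_{z\Omega}^*=P_2z$, the lemma follows.
\end{proof}

\begin{lemma}\label{L5}
If $x_n$ is a central sequence in $N$, then $zx_n\approx zg_n$, where
\[
g_n:=\varphi(z)^{-1}E\big(\pi(y)^*E(zx_n)\pi(y)\big)\in L(\R).
\]
\end{lemma}

\begin{proof}
Put $w_n=zx_n$ and $h_n=E(w_n)$. For $\xi\in K_0$, the component of $w_n\xi$ in $K_0$ is $h_n\xi$. Hence $Q_1(w_n-h_n)\xi=P_2w_n\xi$, which tends to $0$ by Lemma \ref{L4}. The operators $Q_1(w_n-h_n)$ commute with $JM_2J$, so they tend to $0$ on $K_2$ by Lemma \ref{L3}(c). Since $P_2\leq Q_1$, we get $P_2(w_n-h_n)\pi(y)\xi\to0$ for $\xi\in K_0$. Now apply $JzJ$, which commutes with $P_2$ and $N$ and maps $\xi$ to $z\xi$. This gives
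\begin{equation}\label{E2}
P_2w_n\pi(y)z\xi\approx P_2h_n\pi(y)z\xi\qquad(\xi\in K_0).
\end{equation}

Put $Y=\pi(y)Q_2$. By Lemma \ref{L3}(a) we have $Y=P_2Y$, $Y^*Y=Q_2$ and $P_2zP_2=\varphi(z)P_2$, so that $Y^*zY=\varphi(z)Q_2$. For $\xi\in K_0$ we obtain
\begin{align*}
\varphi(z)w_n\xi&\approx Y^*zYw_n\xi\approx Y^*z\pi(y)zx_n\xi&&\text{as $Q_2w_n\xi\approx w_n\xi$ by Lemma \ref{L4}},\\
&\approx Y^*w_n\pi(y)z\xi&&\text{as $\pi(y)zx_n\approx x_n\pi(y)z$},\\
&\approx Y^*h_n\pi(y)z\xi&&\text{by \eqref{E2} and $Y^*=Y^*P_2$},\\
&=\varphi(z)g_nz\xi&&\text{by Lemma \ref{L3}(a) and $z\xi=Q_2z\xi$}.
\end{align*}
Thus $zx_n-zg_n\in N$ tends to $0$ on $K_0$, and hence on $K$ by Lemma \ref{L3}(c).
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{T1} (3) $\Rightarrow$ (1):} We first transfer condition (3) to the corner $zMz$.

\medskip\noindent
{\bf Claim:} There are a finite set $F\subset zMz$ and $\delta>0$ such that $\sum_{b\in F}\|\Delta^{is}b\Omega-b\Omega\|^2\geq\delta$ whenever $|s|\geq1$.

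\medskip\noindent
(Proof of Claim) If not, the separability of $H$ yields a sequence $t_n$ with $|t_n|\geq1$ and $\Delta^{it_n}b\Omega\to b\Omega$ for all $b\in zMz$. Let $w$ be a reduced word whose first and last letters lie in $M_2^\circ$. Writing $z=\varphi(z)1+z^\circ$, we see that $zwz$ is the sum of $\varphi(z)^2w$ and longer reduced words. Since $\Delta^{it}$ preserves each summand of $H$, it follows that $\Delta^{it_n}w\Omega\to w\Omega$. Taking $w\in M_2^\circ$ shows that $\Delta^{it_n}\to1$ on $H_2$. Taking $w=yay$ with $a\in M_1^\circ$ gives
\[
\langle\Delta^{it_n}y\Omega,y\Omega\rangle^2\,\langle\Delta^{it_n}a\Omega,a\Omega\rangle\to\|a\Omega\|^2.
\]
The first factor tends to $1$, so $\Delta^{it_n}\to1$ on $H_1$ as well. This contradicts (3) and proves the claim.

\medskip
Let $p$ be the unit of $M_c$, so that $\widetilde{M_c}=pN$ is a factor. Suppose that it has a non-trivial central sequence $x_n$; this sequence is also central in $N$. For $a\in N$ and $\xi,\eta\in K$ we have $\langle x_na\xi,x_n\eta\rangle-\langle x_n\xi,x_na^*\eta\rangle\to0$. Hence the weak cluster points of $x_n^*x_n$, like those of $x_n$, commute with $N$ and so lie in $\C p$. After subtracting $\chi(x_n)p$, for a normal state $\chi$ of $pN$, we may assume that $x_n\to0$ weakly. By non-triviality we may then pass to a subsequence for which $x_n^*x_n\to cp$ weakly with $c>0$.

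Let $g_n$ be as in Lemma \ref{L5}. This sequence is bounded, tends weakly to $0$ because $E$ is normal, and satisfies $g_nz=zg_n\approx zx_n\approx x_nz$. For $b\in zMz$ it follows that
\[
\pi(b)g_n\approx\pi(b)x_n\approx x_n\pi(b)\approx g_n\pi(b).
\]
By the claim, Lemma \ref{L2} applies to $g_n$. However, every unit vector $f\in L^2(\R)$ satisfies
\[
\lim_n\varphi(z)\|g_nf\|^2=\lim_n\|x_nz(\Omega\otimes f)\|^2=c\,\varphi(pz).
\]
This number does not depend on $f$, and it is positive because $z\notin M_d$. This contradicts Lemma \ref{L2}, so $\widetilde{M_c}$ is full. \qed

\bigskip
The remaining implications are the easy ones.

\medskip\noindent
{\bf Proof of Theorem \ref{T1} (1) $\Rightarrow$ (2):} If (2) fails, there are $\varepsilon>0$, real numbers $t_n$ with $|t_n|\geq\varepsilon$, and unitaries $u_n\in M_c$ such that $\Ad u_n\circ\sigma_{t_n}\to\Id$ in $\Aut(M_c)$. We work on $pH$ and $pK$, where $p$ is again the unit of $M_c$, and put $\Omega_c=p\Omega$. The canonical implementations $U_n=u_nJu_nJ\Delta^{it_n}$ tend strongly to $1$, so
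\[
\|(\Delta^{1/2}-1)u_n^*\Omega_c\|=\|U_n\Omega_c-\Omega_c\|\to0.
\]
For fixed $s$, the function $|r^{is}-1|$ of $r>0$ is bounded by a multiple of $|r^{1/2}-1|$. Hence $(\Delta^{is}-1)u_n^*\Omega_c\to0$, which means that $\sigma_s(u_n)u_n^*\to1$ strongly. By dominated convergence, $\pi(u_n)u_n^*\to1$ strongly.

Put $v_n=\pi(u_n)\lambda_{t_n}$. By \eqref{E1}, the automorphism $\Ad v_n$ of $pN$ is also implemented by the unitary $\pi(u_n)Ju_nJ\Delta^{it_n}=\pi(u_n)u_n^*U_n$, which tends strongly to $1$. So $v_n$ is centralizing. It is not trivial, because $v_n\xi\perp\xi$ for $\xi=\Omega_c\otimes1_{[0,\varepsilon]}$ and all $n$. Thus (1) fails. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T1} (2) $\Rightarrow$ (2$'$) $\Rightarrow$ (3):} The topology in (2$'$) lies between $\tau(M_c)$ and the usual topology, which gives the first implication. For the second, suppose that $\Delta^{it_n}\to1$ strongly on $H_1$ and $H_2$. Then the same holds on each summand of $H$, and hence on $H$. So $\sigma_{t_n}\to\Id$ in $\Aut(M)$, and $t_n\to0$ by (2$'$). \qed

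\medskip
We end with a comment on the scope of the argument.

\begin{remark}\label{R6}
The structure theorem \cite[Theorem 4.1]{U11a} enters only through the setting of Theorem \ref{T1}: $M_d$ is finite dimensional and $M_c$ is a factor. The fullness of $M_c$ is not used in any step. On the other hand, Lemmas \ref{L4} and \ref{L5} depend on freeness. The argument therefore does not recover the general theorems of \cite{M19,MV}, or the result on Bernoulli crossed products in the appendix of \cite{TU}.
\end{remark}

\end{document}
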